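\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\fS}{\mathfrak S}
\newcommand{\lds}{{\sf lds}}
\newcommand{\ini}{{\sf ini}}
\newcommand{\fin}{{\sf fin}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Hecke categories which are Koszul over every field]{The anti-spherical Hecke categories\\ which are Koszul over every field}
\author{Claude}
\date{Autonomous unpublished manuscript}

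\begin{abstract}
We classify the parabolic subgroups of Weyl groups whose anti-spherical $p$-Kazhdan--Lusztig polynomials are independent of $p$. We prove that these are exactly the ones whose Hecke categories are standard Koszul over every field. The list contains the Hermitian symmetric pairs and several new infinite families. Every pair outside the list fails in characteristic $2$.
\end{abstract}

\maketitle

\section*{Introduction}

For a fixed prime $p$, it is rare for a $p$-Kazhdan--Lusztig basis element to equal its classical counterpart. In classical types, the proportion of elements for which this happens tends to zero as the rank grows \cite{BT}. Passing to the anti-spherical Hecke category $\cH_{(W,P)}$ of a parabolic subgroup $P\leq W$ removes some of this dependence on $p$. Bowman, De Visscher, Hazi and Norton proved that it removes all of it when $(W,P)$ is a Hermitian symmetric pair, and that $\cH_{(W,P)}$ is then standard Koszul over every field \cite[Theorem A]{BDHN}. Baine gave new proofs of the $p$-independence and determined the $p$-Kazhdan--Lusztig bases of the Langlands dual pairs \cite{Bai}. In small rank, Williamson had shown that there is no dependence on $p$ in $\fS_n$ for $n\leq7$ \cite{WB}.

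\medskip\noindent{\bf The classification.}
Our main result determines every pair for which the conclusion of \cite[Theorem A]{BDHN} holds. As in that paper, $\langle\alpha_s^\vee,\alpha_t\rangle=-2$ at a double bond when $\alpha_s$ is the short root.

\begin{thmA}
Let $W$ be an irreducible Weyl group and $P$ a proper standard parabolic subgroup. The following are equivalent.
\begin{itemize}
\item[$(i)$] The category $\cH_{(W,P)}$ is standard Koszul over every field.
\item[$(ii)$] The $p$-Kazhdan--Lusztig polynomials of $(W,P)$ are independent of $p\geq0$.
\item[$(iii)$] The $2$-Kazhdan--Lusztig polynomials of $(W,P)$ are the classical ones.
\item[$(iv)$] One of the following holds.
\begin{itemize}
\item[$\circ$] $W=\fS_n$, the block sizes of $P$ are $a_1\geq a_2\geq\cdots$ in some order, and
$$n\leq7\qquad\text{or}\qquad n-a_1\leq5\qquad\text{or}\qquad n-a_1-a_2\leq3.$$
\item[$\circ$] $W$ has type $D_n$, and $P$ omits one or two of the three end nodes and no other node.
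\item[$\circ$] $(W,P)$ is $(B_n,B_{n-1})$, $(C_n,A_{n-1})$, $(E_6,D_5)$, $(E_6,D_4)$ or $(E_7,E_6)$.
\end{itemize}
\end{itemize}
\end{thmA}

In type $A$ the Hermitian symmetric pairs are those with $n-a_1-a_2=0$. Theorem A adds, for example, $(\fS_{a+b+c},\fS_a\times\fS_b\times\fS_c)$ precisely when $\min(a,b,c)\leq3$. Outside type $A$ the new pairs are $(D_n,A_{n-2})$ and $(E_6,D_4)$. For a single odd prime, $(iv)$ is only a sufficient condition, and we do not classify the pairs which behave well at that prime.

\medskip\noindent{\bf Koszulity and $p$-independence.}
The two conclusions of \cite[Theorem A]{BDHN} are in fact equivalent, one field at a time.

\begin{thmB}
Let $W$ be a Weyl group, $P$ a standard parabolic subgroup and $\Bbbk$ a field of characteristic $p\geq0$. Then $\cH_{(W,P)}$ is standard Koszul over $\Bbbk$ if and only if its $p$-Kazhdan--Lusztig polynomials are the classical ones.
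\end{thmB}

For $P$ trivial and $p$ good this is contained in work of Achar and Riche \cite{AR}. Related parabolic results, under conditions on $p$, appear in \cite{Bai}. Our proof adapts the analysis of Rouquier complexes in \cite{EW14} and the mapping cones in \cite{BDHN}.

\medskip\noindent{\bf Star operations and rotation.}
We prove Theorem A by shrinking a hypothetical counterexample. Our tools are the star operations, whose effect on the $p$-Kazhdan--Lusztig basis was determined by Jensen \cite{Jen}, and the deletion of common entries. This strategy is close to Williamson's use of the $W$-graph \cite{WB} and to the reductions for $\mu$-coefficients in \cite{MW,War}. Those papers use a computer in bounded rank. To treat all ranks we use a rotation of words, built from crystal operators, which gives numerical constraints on a minimal counterexample. Run in the other direction, it produces all the type $A$ counterexamples we need from one example of Braden. The threshold $(4,4,4)$ was suggested by the web of Khovanov and Kuperberg \cite{KK}. The only computer calculation on which we rely is Williamson's result for $\fS_7$.

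\medskip\noindent{\bf Structure of the paper.}
Section 1 introduces obstructions to $p$-independence and the operations which preserve them. Section 2 develops these operations for words. Sections 3 and 4 prove that the pairs in $(iv)$ have no obstructions, and Section 5 constructs an obstruction for every other pair. Section 6 proves Theorem B and completes the proof of Theorem A.

\section{Obstructions to $p$-independence}

Fix $p$ and let $S$ be the set of simple reflections of $W$. We write $\cL(x)$ and $\cR(x)$ for the descent sets of $x$, and ${}^PW$ for the set of minimal representatives of $P\backslash W$. Let $B_w$ be the indecomposable objects of the Hecke category \cite{EW16}. We expand their characters in the Kazhdan--Lusztig basis as
$${}^pb_w=\textstyle\sum_x m_{x,w}\,b_x .$$
Let ${}^pd_w$ and $d_w$ be the images of ${}^pb_w$ and $b_w$ in the anti-spherical module. They vanish for $w\notin{}^PW$. For $w\in{}^PW$ their coefficients in the standard basis are the polynomials ${}^pn_{x,w}$ and $n_{x,w}$ of $(W,P)$; see \cite{LW} and \cite[Section 3]{BDHN}.

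\begin{defn}
An {\sf obstruction} is a pair $(x,w)$ with $x\neq w$ and $m_{x,w}\neq0$. It is an obstruction {\sf for $(W,P)$} if $x,w\in{}^PW$.
\end{defn}

Thus ${}^pn_{x,w}=n_{x,w}$ for all $x,w$ if and only if $(W,P)$ has no obstruction. An obstruction for $(W,P)$ is also one for every smaller parabolic subgroup.

Suppose that $st$ has order $3$ and that exactly one of $s,t$ lies in $\cR(x)$. The {\sf right star operation} sends $x$ to the unique $x^*\in\{xs,xt\}$ with the same property. It preserves $\cL(x)$. Left star operations are defined symmetrically.

\begin{prop}[{\cite[Proposition 4.2]{JW}, \cite[Section 4]{Jen}}]\label{basic}
We have $m_{x,w}=m_{x^{-1},w^{-1}}\in\mathbb Z_{\geq0}[v,v^{-1}]$ and $m_{w,w}=1$. An obstruction satisfies $x<w$, $\cL(w)\subseteq\cL(x)$ and $\cR(w)\subseteq\cR(x)$. If a star operation is defined on both $x$ and $w$, then $m_{x^*,w^*}=m_{x,w}$.
\end{prop}

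\begin{thm}\label{known}
There is no obstruction in $\fS_n$ for $n\leq7$ \cite[Theorem 1.3]{WB}, nor for any Hermitian symmetric pair \cite[Theorem A]{BDHN}. For $p=2$ the following are obstructions; see Braden's appendix to \cite{WB}, and \cite{HW,JW}.
\begin{itemize}
\item[$\circ$] $(14327658,\,46718235)$ in $\fS_8$.
\item[$\circ$] $(s_1s_3s_4,\,s_1s_3s_4s_2s_1s_3s_4)$ in type $D_4$, where $s_2$ is the central node.
\item[$\circ$] $(s,sts)$ in type $B_2$, where $\alpha_s$ is short.
\item[$\circ$] $(st,stst)$ and $(ts,tsts)$ in type $G_2$.
\end{itemize}
\end{thm}

The next lemma is a form of the invariance under interval pattern embeddings \cite{WY,BT}.

\begin{lem}\label{lift}
If $xs>x$, $ws>w$ and $xs\not\leq w$, then $m_{xs,ws}=m_{x,w}$. The same holds on the left.
\end{lem}

\begin{proof}
We may assume $x\leq w$. By the lifting property, $zs>z$ for all $z\in[x,w]$, and $z\mapsto zs$ is a bijection $[x,w]\to[xs,ws]$. Let $\cH_{\geq x}$ be the quotient of the Hecke category by the objects $B_y$ with $y\not\geq x$. Tensoring with $B_s$ induces a functor $\cH_{\geq x}\to\cH_{\geq xs}$.

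Fix a reduced word $\underline w$. A subexpression of $\underline ws$ for an element of $[xs,ws]$ must use the last letter. Hence the functor takes the double leaves basis \cite[Section 6]{EW16} of the endomorphism ring of $\underline w$ to that of $\underline ws$. It is therefore an isomorphism on these rings, and so $B_wB_s$ is indecomposable in $\cH_{\geq xs}$. It follows that, for $z\in[x,w]$, the standard basis coefficient of ${}^pb_{ws}$ at $zs$ equals that of ${}^pb_w$ at $z$. The same holds in characteristic zero for each subinterval, and the result follows by unitriangularity.
\end{proof}

Choose a dominant weight $\lambda$ with stabiliser $P$. We identify $w\in{}^PW$ with $w^{-1}\lambda$ and set $\mu_s(w)=\langle w^{-1}\lambda,\alpha_s^\vee\rangle$. Then $s\in\cR(w)$ if and only if $\mu_s(w)<0$.

\begin{lem}\label{levi}
Let $I\subseteq S$. Let $\nu\in W\lambda$ be dominant for $W_I$, with stabiliser $Q$ in $W_I$. The obstructions for $(W,P)$ inside the orbit $W_I\nu$ correspond to the obstructions for $(W_I,Q)$. An obstruction $(x,w)$ lies in a single $W_I$-orbit whenever $x^{-1}\lambda-w^{-1}\lambda$ is in the span of the simple roots in $I$.
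\end{lem}

\begin{proof}
The orbit consists of the elements $uy$ with $y\in{}^QW_I$, where $u$ is minimal in $uW_I$. Applying Lemma \ref{lift} on the left, once for each letter of $u$, gives $m_{uy,uz}=m_{y,z}$. This coefficient can be computed in $W_I$. For the last claim, each step of a Bruhat chain from $x$ to $w$ reflects the weight by subtracting a positive multiple of a positive root. All these roots must belong to $W_I$.
\end{proof}

\begin{defn}
Let $W$ be simply laced. An obstruction for $(W,P)$ is {\sf taut} if $s,t\in\cR(x)$ for every edge $\{s,t\}$ of the Dynkin diagram with $\mu_s(w)+\mu_t(w)<0$.
\end{defn}

\begin{lem}\label{taut}
Let $W$ be simply laced. Any obstruction for $(W,P)$ can be made taut by right star operations. If an obstruction exists, then there is a taut one with $\ell(w)-\ell(x)$ even.
\end{lem}

\begin{proof}
If tautness fails at $\{s,t\}$, then $x$ and $w$ each have exactly one descent there, say $s$. Since $\mu_t(ws)=\mu_s(w)+\mu_t(w)<0$, we have $w^*=ws<w$. So the star operation shortens $w$, and we can repeat.

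Now take $w$ minimal with ${}^pd_w\neq d_w$, and let $ws<w$. Then ${}^pd_w$ is a summand of $d_{ws}b_s$. The latter involves only elements $d_x$ with $\ell(x)\equiv\ell(w)$ modulo $2$. Star operations preserve this congruence.
\end{proof}

\section{Word combinatorics in type $A$}

Let $W=\fS_n$. We write the elements of ${}^PW$ as words $w=w_1\cdots w_n$ in an ordered alphabet, with the identity corresponding to the weakly decreasing word. The list of multiplicities of the letters, in increasing order of the letters, is the {\sf content}. It records the block sizes of $P$.

The underlying permutation is recovered by regarding the left one of two equal letters as the larger. We may therefore {\sf split} a letter into consecutive letters. We may also {\sf merge} consecutive letters $i<j$ if every $j$ precedes every $i$ in both words of an obstruction. Reversing both the words and the alphabet preserves obstructions. We refer to this symmetry as {\sf reversal}.

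Let $(x,w)$ be an obstruction. The Bruhat order tells us that, for each letter $c$, every prefix of $x$ has at least as many letters $\geq c$ as the corresponding prefix of $w$. Moreover,
\begin{align}
w_t<w_{t+1}&\ \Longrightarrow\ x_t<x_{t+1},\tag{T1}\label{T1}\\
w_t<w_{t+2}&\ \Longrightarrow\ x_t<x_{t+1}<x_{t+2}\qquad\text{if $(x,w)$ is taut.}\tag{T2}\label{T2}
\end{align}
Let $B$ be the largest letter. Position $t$ is a {\sf lead} if $x_t=B\neq w_t$, a {\sf return} if $w_t=B\neq x_t$, and {\sf common} if $x_t=w_t=B$. Let $f_t$ be the number of leads minus the number of returns among the first $t$ positions. Then $f_t\geq0$ and $f_n=0$.

\begin{lem}\label{delete}
Adding the same letter to the start, or to the end, of both words of an obstruction gives an obstruction. So does deleting a shared first or last letter, or deleting a common position $t$ with $f_t=0$.
\end{lem}

\begin{proof}
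The claims about first and last letters are cases of Lemma \ref{levi}. At a common position with $f_t=0$, the two permutations have the same entry and all larger entries lie to its left. We move this entry to the last position, one step at a time, and delete it. Lemma \ref{lift} applies at each step, because a prefix of $xs$ has fewer entries at least this large than the same prefix of $w$.
\end{proof}

Given consecutive letters $i<j$, match each $i$ with a later $j$ in the manner of brackets. Let $r(w)$ be the number of matched pairs.

\begin{lem}\label{crystal}
An obstruction satisfies $r(x)\geq r(w)$. If equality holds, then changing the last unmatched $j$ to $i$ in both words gives an obstruction.
\end{lem}

\begin{proof}
We use standard properties of the Robinson--Schensted correspondence \cite[Chapter 5]{Lot}. The subword of $w$ on $i,j$ has at most two rows, and the second has length $r(w)$. The left star operations on the corresponding interval of values are the dual Knuth moves. They act transitively on the standard tableaux of this shape and fix the recording tableau.

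A standard tableau with at most two rows has no two consecutive descents. Since $\cL(w)\subseteq\cL(x)$ persists under star operations, every sequence of these moves which applies to $w$ also applies to $x$. The maximal number of descents of such a tableau is the length of its second row, so $r(x)\geq r(w)$. If equality holds, then $x$ and $w$ have the same insertion tableau. The stated change is a crystal operator. It fixes both recording tableaux and alters the two insertion tableaux in the same way, so it is realised by a single sequence of dual Knuth moves.
\end{proof}

Let $\lds(w)$ be the greatest length of a weakly decreasing subsequence of $w$. Let $\ini(w)$ and $\fin(w)$ be the lengths of the longest weakly decreasing prefix and suffix. We write $w|_K$ for the subword on a set of letters $K$.

\begin{lem}[Rotation]\label{rotate}
Let $(x,w)$ be an obstruction and $K$ an interval of the alphabet. Suppose that the largest letter of $K$ occurs $b$ times, and set $u=\lds(w|_K)-b$. Suppose that the first $g$ letters of both words lie in $K$ and that $g\leq\ini(x)$. Then there is an obstruction of length $n+u-g$, whose content is obtained by replacing the part $b$ with $b+u-g$ and moving it to the bottom of $K$. Moreover, $\lds(x|_K)\leq\lds(w|_K)$.
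\end{lem}

\begin{proof}
Append $u$ copies of the largest letter of $K$ to both words, and call it the moving letter. It now occurs $\lds(w|_K)=b+u$ times. Let $j$ be the moving letter, and let $i\in K$ be the next smaller letter, occurring $a$ times. The subword of $w$ on $i,j$ has $\lds=a+(b+u)-r(w)$, so $r(w)=a$. By Lemma \ref{crystal}, $r(x)=a$ and we may change every unmatched $j$ to $i$ in both words. This exchanges the two multiplicities and preserves $\lds(w|_K)$. We make $i$ the moving letter and repeat until we reach the bottom of $K$.

By \eqref{T1}, the first $g$ letters of both words are weakly decreasing. Each of them becomes the moving letter in its turn and is never matched afterwards. So both words finally begin with $g$ copies of the moving letter, which we delete. Lastly, the matchings link up to partition the extended word $x|_K$ into $b+u$ strictly increasing subsequences. Hence $\lds(x|_K)\leq b+u$.
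\end{proof}

By reversal, we can also move the smallest letter of $K$ to the top, with $\fin$ in place of $\ini$.

\section{The $p$-independent pairs of type $A$}

\begin{prop}\label{one}
There is no obstruction in which some letter occurs at least $n-5$ times.
\end{prop}

\begin{proof}
Call the other letters {\sf minor}. By splitting and rotating, we may assume that they are distinct and smaller than the remaining letter $B$, which occurs $b$ times. Choose a taut obstruction of this kind with $n$ minimal. Then $n\geq8$ by Theorem \ref{known}, so $b\geq3$. By Lemma \ref{delete}, $w_1<x_1$ and $f_t>0$ at every common position. Rotating the whole alphabet and reversing, minimality gives
\begin{equation}\label{e1}
\lds(w)\geq b+\ini(x).
\end{equation}
Rotating $K=\{c\mid c\geq w_1\}$ with $g=1$, Theorem \ref{known} gives
\begin{equation}\label{e2}
\lds(w|_K)>b\qquad\text{if }n=8.
\end{equation}

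There is a lead before the first $B$ of $w$. Every lead is followed in $w$ by two smaller letters, by \eqref{T1} and \eqref{T2}. A maximal run of minor letters of $w$ containing a lead therefore has length at least $3$. So all leads lie in the initial run. Let $\rho$ be its length and $q$ the number of leads, so that $1\leq q\leq\rho-2\leq3$.

\step{Case 1: $q=1$.} By \eqref{T2}, a run of two or more $B$'s in $w$ begins with a return. Then $f=0$, and no further $B$ can follow. So all runs of $B$'s have length one. As $b\geq3$, we have
$$w=w_1w_2w_3Bw_5Bw_7B,\qquad x=Bx_2x_3Bx_5Bx_7x_8.$$
By \eqref{T1} and \eqref{T2}, $w_1>w_2$ and $w_1>w_3>w_5>w_7$. This contradicts \eqref{e2}.

\step{Case 2: $q\geq2$ and $\rho=4$.} Here $x_1=x_2=B$, so $\ini(x)\geq3$. But $\lds(w)\leq\max(5,b+1)$, which contradicts \eqref{e1}.

\step{Case 3: $q\geq2$ and $\rho=5$.} Write the minor letters as $1,\dots,5$. If $b=3$, then \eqref{e2} forces $w=15432BBB$. So $x_1<x_2<x_3$ and $q\leq1$, a contradiction. If $b\geq4$, then \eqref{e1} forces $w_1=5$ and $\ini(x)=1$. This is impossible, because $x_1>w_1$ gives $x_1=B$.
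\end{proof}

\begin{prop}\label{two}
There is no obstruction in which two letters together occur at least $n-3$ times.
\end{prop}

\begin{proof}
Call these two letters {\sf major} and the others minor. By splitting and rotating, we may assume that the minor letters are distinct and consecutive. They then lie below, between or above the major letters. Choose an obstruction with $n$ minimal among all three arrangements, and make it taut. By Proposition \ref{one}, the multiplicities $a$ and $b$ of the smaller and larger major letters are at least $3$. By Lemma \ref{delete}, $w_1<x_1$, $w_n>x_n$, and $f_t>0$ at every common position.

\step{Case 1: the minor letters lie between the major letters.} Write the major letters as $-$ and $+$. Let the first run of $-$ in $w$ end at position $u$, and let the last run of $+$ in $w$ start at position $v$. Then $x_u$ is minor. If the run has length at least two, this follows from \eqref{T2}. Otherwise $x_u\neq+$ by \eqref{T1}, and $x_u\neq-$ by Lemma \ref{delete} and reversal. Similarly, $x_v$ is minor. If $v<u$, then every $+$ of $w$ precedes every $-$. Now \eqref{T1} and the Bruhat order show that $x_{v-1}$ and $x_{u+1}$ are also minor, which is too many. So $u<v$. Let $z$ be the position of the third minor letter of $x$, if there is one.

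Suppose that the first $+$ of $w$ is at a position $t$ before its first $-$. The word $x$ has no $-$ up to this point, so \eqref{T1} gives $z=t-1$ and $x_t=+$. As $f_t>0$, we have $t\geq3$. Then \eqref{T2} makes $x_{t-2}$ minor, a contradiction. Hence $w$ begins with $\alpha\geq0$ minor letters followed by its first $-$. Similarly, it ends with its last $+$ followed by $\beta\geq0$ minor letters.

Set $\zeta=z$ if $u<z<v$, and $\zeta=v$ otherwise. By \eqref{T2}, with congruences modulo $2$,
\begin{equation}\label{alt}
w_t=-\ \text{ if }u\leq t\leq\zeta\text{ and }t\equiv u,\qquad\qquad w_t=+\ \text{ if }\zeta\leq t\leq v\text{ and }t\equiv v.
\end{equation}
We claim that
\begin{equation}\label{claim}
\lds(w|_{\neq-})\leq b+\beta,\qquad \lds(w|_{\neq+})\leq a+\alpha,\qquad \lds(w)\leq\max(a+\alpha,b+\beta).
\end{equation}
Let $\sigma$ be a weakly decreasing subsequence of $w$. If it consists of minor letters, then it has length at most $3$. So by reversal we may assume that it starts with $+$.

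Suppose first that $\sigma$ contains a $-$ at a position at most $\zeta$. By \eqref{alt}, each letter of $\sigma$ other than $-$ is then immediately preceded by a $-$ outside $\sigma$. So $\sigma$ has length at most $a$.

Otherwise, let $\sigma$ have $q$ minor letters strictly between $u$ and $\zeta$, and $q'$ letters other than $+$ in positions $\zeta,\dots,v-1$. It suffices to find $q+q'$ letters $+$ of $w$ outside $\sigma$, for then $\sigma$ has length at most $b+\beta$. By \eqref{alt}, each of the $q'$ letters is immediately followed by such a $+$. This settles the case $q=0$. By \eqref{T1}, all these positions are common, except possibly $v$.

Now let $q>0$. At a position $u<t<\zeta$ with $w_t\neq-$, we have $x_t=+$ by \eqref{alt} and \eqref{T1}. So this range contains no return, the $q$ minor letters are leads, and the first letter of $\sigma$ is at a common position, where $f>0$. Hence $f_{\zeta-1}\geq q+1$, and there are at least $q+1$ returns from $\zeta$ onwards. Together with the $q'-1$ or more common positions, these give the required letters. This proves \eqref{claim}.

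We now rotate. The intervals $\{c\neq-\}$ and $\{c\neq+\}$, and the whole alphabet, lead to allowed arrangements. Minimality and \eqref{claim} give
\begin{equation}\label{ineq}
\min(\alpha,\ini(x))\leq\beta,\qquad\min(\beta,\fin(x))\leq\alpha,\qquad \lds(w)\geq\max(b+\ini(x),\,a+\fin(x)).
\end{equation}
Suppose that $x$ has no minor letter among its first $\alpha$ or last $\beta$ positions. These positions are then filled with $+$ and $-$ respectively, so $\ini(x)>\alpha$ and $\fin(x)>\beta$. Thus $\alpha=\beta$ and $\lds(w)>\max(a,b)+\alpha$, contradicting \eqref{claim}.

By reversal we may therefore assume $z\leq\alpha$. We still have $\fin(x)>\beta$, so \eqref{ineq} gives $1\leq\beta\leq\alpha$. Hence $\beta=1$, $\alpha\leq2$ and $x_n=-$. By \eqref{alt}, $w_{v-1}=-$. If $v=n-1$, then \eqref{T2} would give $x_{n-1}<x_n$. So $v<n-1$. Position $n-1$ is not common, because $f_{n-1}=0$, and so $x_{n-1}=-$. Therefore $\fin(x)\geq3$ and $\lds(x)\geq b+2$. By \eqref{ineq} and Lemma \ref{rotate}, $\lds(w)\geq\max(a+3,b+2)$. This contradicts \eqref{claim}.

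\step{Case 2: the minor letters lie below the major letters $A<B$.} By reversal, this is the only remaining case. Among such obstructions of minimal length, choose a taut one with $b$ minimal. Rotating the letters $\leq A$, or the whole alphabet, leads to the arrangement of Case 1. It must therefore strictly increase the length. Setting $\gamma=\lds(w|_{\leq A})-a$, we obtain
\begin{equation}\label{strict}
\gamma\geq1,\qquad \gamma\geq2\ \text{ if }x_1\neq B,\qquad \lds(w)>b+\ini(x).
\end{equation}

Suppose that $x_1\neq B$. Then $w_1$ is minor. A weakly decreasing subsequence of $w|_{\leq A}$ of length $a+2$ must contain an $A$, so it omits $w_1$. It therefore consists of all the $A$'s followed by the other two minor letters. In particular, $w_2$ and $w_3$ are major. By \eqref{T2}, $x_1$ is minor and $x_2\leq A$. The Bruhat order now forces $x_2=w_2=A$. Since $x\not\leq ws_1$, Lemma \ref{lift} shows that $(xs_1,ws_1)$ is an obstruction. Both of its words begin with $A$, contradicting minimality. Hence $x_1=B$, and \eqref{strict} gives $\lds(w)\geq b+3$.

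Let $h_t(w)$ be the number of $B$'s minus the number of $A$'s in $w_1\cdots w_t$, for $0\leq t\leq n$. Its maximum is the number of unmatched $B$'s. Lemma \ref{crystal} and the minimality of $b$ give
$$\max h(w)>\max h(x)\geq1.$$
Let $T$ be the first position at which $h(w)$ is maximal. Then $h_T(w)\geq2$ and $h_T(x)<h_T(w)$. As $f_T\geq0$, the word $w$ has more minor letters than $x$ up to position $T$.

Since $x_1=B$, none of $w_1,w_2,w_3$ equals $B$. Let $N$ be the number of $B$'s in $w_1\cdots w_T$. If their positions all had the same parity, then $T\geq2N+2$ and $h_T(w)\leq N-(T-N-3)\leq1$. So both parities occur. By \eqref{T2}, $x$ has a minor letter two places before the first $B$ of each parity. Hence $w$ has three minor letters, and all of them precede $T$. Since $\gamma\geq1$, at most two $A$'s of $w$ follow $T$.

Let $M$ be the number of $A$'s in $w_1\cdots w_T$, so that $M+h_T(w)=N\leq b$. A weakly decreasing subsequence of major letters has length at most $a+h_T(w)\leq b+2$. In a weakly decreasing subsequence containing a minor letter, the major letters lie strictly before $T$. There are then at most $M+h_T(w)-1\leq b-1$ of them. In both cases the length is at most $b+2$, a contradiction.
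\end{proof}

\section{The $p$-independent pairs of types $D$ and $E$}

\subsection{Type $D$}
We use the simple roots $\alpha_t=e_t-e_{t+1}$ for $t<n$ and $\alpha_n=e_{n-1}+e_n$. We again write weights as words, so that \eqref{T1} and \eqref{T2} still hold. Up to the diagram automorphism, omitting two end nodes means that $\lambda=(1^{n-1},0)$ or $\lambda=(2,1^{n-1})$.

\begin{prop}\label{D}
There is no obstruction in type $D_n$ for $\lambda=(1^{n-1},0)$ or $\lambda=(2,1^{n-1})$.
\end{prop}

\begin{proof}
Given an obstruction for $(2,1^{n-1})$, prepend the letter $1$ to both words. By Lemma \ref{levi} we obtain an obstruction in type $D_{n+1}$. The components of $x$ and $w$ in the left parabolic subgroup $\langle s_1,\dots,s_n\rangle$ have the form $s_1s_2\cdots s_j$. Here $j\geq1$, because a letter $1$ precedes the letter $\pm2$. The left star operations for $\{s_1,s_2\},\dots,\{s_{n-1},s_n\}$ move the unique left descent in this subgroup from $s_1$ to $s_n$. The result is an obstruction for $(1^n,0)$.

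It remains to treat words in $-,0,+$ with a single $0$. Take a taut obstruction with $n$ minimal. By Theorem \ref{known} and Lemma \ref{levi}, we have $n\geq4$ and $w_1<x_1$. Changing the last signs if necessary, we may assume that $x$ does not end in $-\,0\,-$. Tautness at the edge $\{n-2,n\}$ then gives $w_{n-2}+w_n\geq0$. Note also that if $w$ ends in $-\,0$, then it has descents $n-1$ and $n$, and so $x_n=0$.

\step{Case 1: $x$ has no factor $-\,0\,+$.} Then $w_t\geq w_{t+2}$ for all $t$, so $w_{n-2}=+$. Since $w_1\neq+$, the integer $n$ is even and $w_2=+$. By \eqref{T1}, $x_1=0$ and $w_1=-$. Hence $w=-+-+\cdots-0$, and so $x_n=0$. This is a contradiction.

\step{Case 2: $x_ix_{i+1}x_{i+2}=-\,0\,+$.} Then $x_1=+$ and $i\geq2$, and $w_t\geq w_{t+2}$ for $t\neq i$. We have $w_2\leq w_1\leq0$. So for $t\geq2$ we have $w_t=-$ whenever $t\leq i+1$ or $t\not\equiv i$ modulo $2$. The inequality $w_{n-2}+w_n\geq0$ now gives $n\equiv i$ and $w_{i+2}=w_{i+4}=\cdots=+$, except possibly at position $n>i+2$. As $x_n\neq0$, the word $w$ does not end in $-\,0$. Hence $w_1=0$.

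Prepend $-$ to both words. They become
$$w=(-\,0)\,{-}^{i}\,+\cdots,\qquad\qquad x=(-\,+)\,x_2\cdots x_i\,0\,+\cdots.$$
Apply the right star operations for the edges $\{1,2\},\dots,\{i,i+1\}$. These move the bracketed factors to the right, and the last one turns $-+0$ into $+-0$ in $x$. Both words now contain $-\,0\,+$ in the same positions. Two star operations move this factor past the letter on its left, so we can move it to the front of both words. Deleting it gives an obstruction for $\lambda=(1^{n-2})$, contradicting Theorem \ref{known}.
\end{proof}

\subsection{Type $E_6$}
Label the long chain by $1,\dots,5$, and attach the node $0$ to $3$. Let $\lambda=\varpi_1+\varpi_5$. We write a weight as $(w_1\cdots w_6;L)$, where $L$ is the coefficient of $\alpha_0$ and
$$\mu_t=w_t-w_{t+1}\quad(1\leq t\leq5),\qquad \mu_0=\tfrac12(L-w_1-w_2-w_3+w_4+w_5+w_6).$$
We write $\bar k$ for $-k$. The $270$ weights in $W\lambda$ are the rearrangements of
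$$(10000\bar1;\pm2),\qquad(210000;\pm1),\qquad(0000\bar1\bar2;\pm1),\qquad(1100\bar1\bar1;0).$$
The length $\ell(w)$ is the number of pairs $i<j$ with $w_i<w_j$, plus $0,4,6,11,15$ for $L=2,1,0,-1,-2$ respectively. If $\omega$ is the mean of the $w_t$, then the coefficients of $\alpha_1$ and $\alpha_5$ are
$$c=w_1-\omega+L/2,\qquad c'=\omega-w_6+L/2.$$
The weights $\xi=w^{-1}\varpi_1$ and $-\xi'=-w^{-1}\varpi_5$ each have the form $(e_i;\pm1)$ or $(-e_i-e_j;0)$, and $w^{-1}\lambda=\xi+\xi'$. Let $k(w)$ be the number of positive roots which are orthogonal to $\xi$ and pair negatively with $\xi'$. Define $k'(w)$ by exchanging $\xi$ and $\xi'$.

\begin{lem}\label{left}
If $(x,w)$ is an obstruction for $(E_6,D_4)$ and $k(w)\geq5$, then $k(x)\geq5$. The same holds for $k'$.
\end{lem}

\begin{proof}
The integer $k(w)$ is the length of the component of $w$ in the left parabolic subgroup $W_I$, for $I=\{0,2,3,4,5\}$. If $k(w)\geq5$, this component begins with $s_5s_4s_3s_2s_0$. The left star operations for $\{5,4\},\{4,3\},\{3,2\}$ then produce the left descents $2$ and $0$. If $k(x)\leq4$, the component of $x$ has a unique reduced word. It keeps this property under the star operations, and so never has two left descents in $I$. This contradicts Proposition \ref{basic}.
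\end{proof}

\begin{prop}\label{E}
There is no obstruction for $(E_6,D_4)$.
\end{prop}

\begin{proof}
Take a taut obstruction with $\ell(w)-\ell(x)$ even. The weights in $W\lambda$ have squared norm $4$. Their restrictions to either subdiagram $D_5$ are therefore conjugate, up to sign, to $(1,0^4)$, $(2,0^4)$, $(1^4,0)$ or $\frac12(3,1^4)$. By Lemma \ref{levi}, Theorem \ref{known} and Proposition \ref{D}, each of $L,c,c'$ is strictly larger for $x$ than for $w$.

Let $E$ be the set of edges $\{s,t\}$ with $\mu_s(w)+\mu_t(w)<0$. For the edges $12,23,34,45,30$, the conditions of not lying in $E$ are
$$w_1\geq w_3,\quad w_2\geq w_4,\quad w_3\geq w_5,\quad w_4\geq w_6,\quad L+w_3+w_5+w_6\geq w_1+w_2+w_4.$$
The weight of $x$ pairs to at least $-2$ with every root, so $\cR(x)$ contains no three connected nodes. Hence neither $x$ nor $w$ has a descent at a node adjacent to an edge of $E$. Up to the diagram automorphism there are five cases.

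\step{Case 1: $E=\varnothing$.} As $L(w)\leq1$, the weight $w$ is $(201000;1)$, its mirror image, or $(101\bar10\bar1;0)$. In the first two cases $c$ or $c'$ is already maximal. In the third, $c(x)=c'(x)=2$ forces $x=\lambda$, which has no descents.

\step{Case 2: $E=\{12\}$.} Here $x$ is $(\bar101000;\pm2)$, $(012000;\pm1)$, $(\bar2\bar10000;\pm1)$ or $(\bar101{*}{*}{*};0)$. Hence $c(w)\leq-1$ and $c'(w)\leq0$. If $L(w)\geq0$, then $x$ has no descent $5$, and so $w_6$ is the least of $w_2,\dots,w_6$. This is incompatible with the bounds on $c$ and $c'$. For $L(w)<0$, the inequalities leave $(002010;-1)$ and the four weights in the table below. The first has descents $4$ and $0$, which no $x$ in the list has together.

\step{Case 3: $E=\{23\}$.} Here $x_2<x_3<x_4$, and this gives $c(w),c'(w)\leq0$. We have $w_1\geq w_2,w_3,w_5$ and $w_4\geq w_5,w_6$ and $w_4>w_2$. If $L(w)\geq0$, then $x$ has no descent $5$, so $w_5\geq w_6$. This is incompatible with $c(w)\leq0$. For $L(w)<0$, the inequality for the edge $30$ leaves the two weights in the table.

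\step{Case 4: $E=\{30\}$.} Up to mirror image, $x$ is $(1001\bar1\bar1;0)$, $(0101\bar1\bar1;0)$, $(200100;-1)$ or $(020100;-1)$. Again up to mirror image, $w$ is $(210000;-1)$, $(120000;-1)$ or $(020100;-1)$, or else $L(w)=-2$ with $1\in\{w_1,w_2\}$ and $\bar1\in\{w_5,w_6\}$.

\step{Case 5: $E=\{12,45\}$.} Here $x=(\bar101\bar101;0)$. So $c(w)=c'(w)=-2$ and $w=-\lambda$.

\smallskip
Comparing $L,c,c'$ and descents in Cases 2--5 leaves the following pairs, up to mirror image. The last column gives the value of an invariant on $w$ and then on $x$.
$$
\begin{array}{c|l|l|l}
E&\quad w&\quad x&\\ \hline
12&(012000;-1)&(012000;1)&\ell=14,\ 7\\
&(\bar101000;-2)&(012000;-1)&\ell=21,\ 14\\
&&(012000;1)&k'=5,\ 1\\
&(\bar20000\bar1;-1)&(012000;1),\ (\bar10101\bar1;0)&\ell=16,\ 7\text{ or }13\\
&&(\bar101000;2),\ (\bar10110\bar1;0)&k=8,\ 4\\
&(\bar2000\bar10;-1)&(\bar1011\bar10;0)&k=8,\ 4\\ \hline
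23&(0\bar2000\bar1;-1)&(0\bar10100;2),\ (1\bar1010\bar1;0)&k=8,\ 3\\
&(0\bar200\bar10;-1)&(1\bar101\bar10;0)&k=8,\ 3\\ \hline
30&(020100;-1)&(0101\bar1\bar1;0)&\ell=14,\ 9\\
&(10000\bar1;-2)&(1001\bar1\bar1;0)&\ell=15,\ 8\\
&(01000\bar1;-2)&(0101\bar1\bar1;0)&\ell=16,\ 9\\ \hline
12,45&(\bar100001;-2)&(\bar101\bar101;0)&\ell=24,\ 15
\end{array}
$$
Each pair either has odd length difference or contradicts Lemma \ref{left}.
\end{proof}

\section{Obstructions in characteristic $2$}

Throughout this section, $p=2$.

\begin{prop}\label{badA}
In type $A$, every content which fails all three inequalities of Theorem A has an obstruction.
\end{prop}

\begin{proof}
The property of having an obstruction survives reversal, splitting a part, increasing a part and inserting a part.

If $\sum\min(a_i,2)\geq8$, we can decrease the content to a composition of $8$ with parts at most $2$. Otherwise, let there be $k$ parts, of which $j$ are at least $2$, so that $k+j\leq7$. If $j=0,1,2$, then the first, second or third inequality holds, respectively. So $j=3$, and we can decrease the content to $(4,4,4)$ or to a rearrangement of $(3,3,3,1)$. A composition of $8$ with parts at most $2$ and at least four $1$'s has two adjacent $1$'s. It therefore suffices to treat $(2,2,2,2)$, $(4,4,4)$ and the rearrangements of $(2,2,2,1,1)$ and $(3,3,3,1)$.

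As words, Braden's obstruction in $\fS_8$ is
\begin{equation}\label{hex}
(x,w)=(53451231,\ 32151543),
\end{equation}
of content $(2,1,2,1,2)$. Rotating the whole alphabet, with $u=g=2$, gives content $(2,2,1,2,1)$. Alternatively, apply Lemma \ref{crystal} to the letters $2,3$ of \eqref{hex}, merge $3$ with $4$, and renumber. This gives
\begin{equation}\label{hex2}
(42341231,\ 22141433),
\end{equation}
of content $(2,2,2,2)$. Splitting one part yields four more rearrangements of $(2,2,2,1,1)$.

Next, split the letter $3$ in \eqref{hex} to obtain $(64561231,42161653)$. Rotating $K=\{4,5,6\}$, with $u=g=1$, gives $(45612314,21514436)$. The right star operations for $\{3,4\}$ and then $\{6,7\}$ give
$$(45162314,\ 21154436)\qquad\text{and}\qquad(45162341,\ 21154463).$$
Here $\cR(x)$ is $\{1,3,5,7\}$ and $\{1,3,5,6\}$ respectively. The inverse pairs are therefore obstructions with block sizes $(1,2,2,2,1)$ and $(1,2,2,1,2)$. With reversal, we now have all ten rearrangements of $(2,2,2,1,1)$.

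Finally, rotate $\{1,2\}$ and then $\{2,3\}$ in \eqref{hex2}, with $g=0$. This gives
$$(412412312132,\ 111414222233).$$
Merging $3$ with $4$ gives content $(4,4,4)$. If we first rename the second $1$ in each word of \eqref{hex2} as $0$, then the same steps give
$$(3123123012,\ 1113032223),$$
of content $(1,3,3,3)$. Rotating the whole alphabet, with $u=g=2$, gives content $(3,1,3,3)$. Reversal gives the other two rearrangements.
\end{proof}

\begin{prop}\label{badrest}
Outside type $A$, every pair not listed in Theorem A has an obstruction.
\end{prop}

\begin{proof}
We may enlarge $P$, and we apply Lemma \ref{levi} to the examples in Theorem \ref{known}.

In type $D_4$, the element $x=s_1s_3s_4$ has no left descent $s_2$. So Braden's pair is an obstruction for $\lambda=(2,1,1,0)$. A left star operation replaces $x$ by $s_2x$, whose only left descent is $s_2$. This gives an obstruction for the highest root $\lambda=(1,1,0,0)$. In type $D_n$, an unlisted $P$ omits an interior node or all three end nodes. We may thus take $\lambda=(1^k,0^{n-k})$ with $2\leq k\leq n-2$, or $\lambda=(2,1^{n-2},0)$. Some conjugate of $\lambda$ restricts to one of the two weights above.

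In type $E$, the orbit of the highest root contains the highest root of $D_4$. Every non-minuscule node is either an interior node of a subdiagram of type $D$, or the node corresponding to the highest root of a subdiagram of type $E$. So $P$ can omit only minuscule nodes, which leaves the listed pairs.

In type $B_2$, the pair $(s,sts)$ is an obstruction unless $P$ contains the reflection in the short simple root. So in type $B_n$ there is an obstruction if $\lambda$ has two non-zero coordinates. In type $C_n$ there is one if two coordinates have different absolute values. This leaves $(B_n,B_{n-1})$ and $(C_n,A_{n-1})$.

In type $F_4$, three of the fundamental weights restrict to unlisted weights of $B_3$ or $C_3$. The fourth is the highest root, which is conjugate to the unlisted weight $(2,0,0)$ of $C_3$. In type $G_2$, the two obstructions in Theorem \ref{known} cover both maximal parabolic subgroups.
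\end{proof}

\section{Koszul resolutions}

Let $D_x$, for $x\in{}^PW$, be the self-dual indecomposable objects in the Karoubi envelope of $\cH_{(W,P)}$. The basic algebra is $h=\bigoplus_{x,y}\Hom^\bullet(D_x,D_y)$. We view its modules as contravariant functors. The projective modules are $P(x)=\Hom^\bullet(-,D_x)$. The standard module $\Delta(x)$ is the quotient of $P(x)$ by the maps factoring through objects $D_z$ with $z<x$. By the light leaves basis theorem (\cite{LW} and \cite[Section 3]{BDHN}), $h$ is quasi-hereditary and $\Delta(x)$ has a basis of light leaves. Moreover,
\begin{equation}\label{hom}
\dim_v\Hom^\bullet(D_x,D_y)=\textstyle\sum_z{}^pn_{z,x}\,{}^pn_{z,y}.
\end{equation}
{\sf Standard Koszul} means that $h$ is non-negatively graded with semisimple degree zero part, and that its left and right standard modules have linear projective resolutions. Such an algebra is Koszul \cite[Theorem 1]{ADL}.

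\begin{proof}[Proof of Theorem B]
By \eqref{hom}, the condition on the grading is equivalent to ${}^pn_{x,y}\in v\mathbb Z[v]$ for all $x<y$. Since ${}^pd_y$ is self-dual, this is equivalent to ${}^pd_y=d_y$ for all $y$. It remains to assume these equalities and construct linear resolutions. By duality it is enough to treat one side.

Set $\Theta_sM=M(-\otimes B_s)$. This functor is exact, and $\Theta_sP(y)\cong\Hom^\bullet(-,D_yB_s)$ by adjunction. The spot morphism gives a natural map $\eta\colon M\langle1\rangle\to\Theta_sM$. For $x<xs$ in ${}^PW$, we claim that there is an exact sequence
\begin{equation}\label{ses}
0\to\Delta(x)\langle1\rangle\xrightarrow{\ \eta\ }\Theta_s\Delta(x)\to\Delta(xs)\to0.
\end{equation}
The light leaves from an expression $\underline ys$ to $x$ are of two kinds. Some are obtained by adding a spot to a light leaf from $\underline y$ to $x$. The others correspond, with the same degrees, to the light leaves from $\underline y$ to $xs$. So $\eta$ is injective, and its cokernel has the character of $\Delta(xs)$. In particular, the cokernel vanishes on $D_z$ for $z<xs$. It is also a quotient of $\Theta_sP(x)$, which is the sum of $P(xs)$ and shifts of modules $P(z)$ with $z<xs$. It is therefore a quotient of $\Delta(xs)$, and \eqref{ses} follows.

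We now argue by induction, starting from $\Delta(1)=P(1)$. Let $P_\bullet$ be a linear resolution of $\Delta(x)$. By \eqref{ses}, the cone of $\eta\colon P_\bullet\langle1\rangle\to\Theta_sP_\bullet$ is a projective resolution of $\Delta(xs)$. Its $i$th term is
$$\Theta_sP_i\oplus P_{i-1}\langle1\rangle,$$
and the second summand is generated in degree $i$. Consider a summand $P(y)\langle i\rangle$ of $P_i$. If $s\notin\cR(y)$, then $d_yb_s$ is an integral combination of the $d_z$. So $\Theta_sP(y)\langle i\rangle$ is generated in degree $i$. If $s\in\cR(y)$, then
$$\Theta_sP(y)\langle i\rangle\cong P(y)\langle i+1\rangle\oplus P(y)\langle i-1\rangle.$$
In this case $D_y$ is a summand of an object $XB_s$, so $\eta$ is split injective on $P(y)$ by the fork-spot relation. Hence $P(y)\langle i+1\rangle$ cancels against the corresponding summand of $P_i\langle1\rangle$ in the next term of the cone.

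The $i$th term of the minimal resolution of $\Delta(xs)$ is therefore generated in degrees at most $i$. It is generated in degrees at least $i$, because $h$ is non-negatively graded with semisimple degree zero part. So the resolution is linear.
\end{proof}

\begin{proof}[Proof of Theorem A]
The $0$-Kazhdan--Lusztig polynomials are the classical ones \cite{EW14,LW}. So $(i)$ and $(ii)$ are equivalent by Theorem B, and $(ii)$ implies $(iii)$. Propositions \ref{badA} and \ref{badrest} show that $(iii)$ implies $(iv)$. Finally, $(iv)$ implies $(ii)$ by Theorem \ref{known} and Propositions \ref{one}, \ref{two}, \ref{D} and \ref{E}.
\end{proof}

\begin{thebibliography}{BDHN}

\bibitem[AR]{AR} P.~N. Achar and S.~Riche, \emph{Modular perverse sheaves on flag varieties III: positivity conditions}, arXiv:1408.4189.

\bibitem[ADL]{ADL} I.~\'Agoston, V.~Dlab and E.~Luk\'acs, \emph{Quasi-hereditary extension algebras}, Algebr. Represent. Theory \textbf{6} (2003).

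\bibitem[Bai]{Bai} J.~Baine, \emph{(Co)Minuscule Hecke categories}, arXiv:2409.16131.

\bibitem[BT]{BT} J.~Baine and D.~Tubbenhauer, \emph{Torsion proliferation}, arXiv:2609.31781.

\bibitem[BDHN]{BDHN} C.~Bowman, M.~De~Visscher, A.~Hazi and E.~Norton, \emph{The anti-spherical Hecke categories for Hermitian symmetric pairs}, arXiv:2208.02584.

\bibitem[EW14]{EW14} B.~Elias and G.~Williamson, \emph{The Hodge theory of Soergel bimodules}, Ann. of Math. \textbf{180} (2014).

\bibitem[EW16]{EW16} B.~Elias and G.~Williamson, \emph{Soergel calculus}, Represent. Theory \textbf{20} (2016).

\bibitem[HW]{HW} X.~He and G.~Williamson, \emph{Soergel calculus and Schubert calculus}, arXiv:1502.04914.

\bibitem[Jen]{Jen} L.~T. Jensen, \emph{The ABC of $p$-cells}, arXiv:1901.02323.

\bibitem[JW]{JW} L.~T. Jensen and G.~Williamson, \emph{The $p$-canonical basis for Hecke algebras}, arXiv:1510.01556.

\bibitem[KK]{KK} M.~Khovanov and G.~Kuperberg, \emph{Web bases for $\mathrm{sl}(3)$ are not dual canonical}, Pacific J. Math. \textbf{188} (1999).

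\bibitem[LW]{LW} N.~Libedinsky and G.~Williamson, \emph{The anti-spherical category}, arXiv:1702.00459.

\bibitem[Lot]{Lot} M.~Lothaire, \emph{Algebraic combinatorics on words}, Cambridge University Press, 2002.

\bibitem[MW]{MW} T.~J. McLarnan and G.~S. Warrington, \emph{Counterexamples to the $0$-$1$ conjecture}, Represent. Theory \textbf{7} (2003).

\bibitem[War]{War} G.~S. Warrington, \emph{Equivalence classes for the $\mu$-coefficient of Kazhdan--Lusztig polynomials in $S_n$}, Exp. Math. \textbf{20} (2011).

\bibitem[WB]{WB} G.~Williamson, with an appendix by T.~Braden, \emph{Modular intersection cohomology complexes on flag varieties}, arXiv:0709.0207.

\bibitem[WY]{WY} A.~Woo and A.~Yong, \emph{Governing singularities of Schubert varieties}, J. Algebra \textbf{320} (2008).

\end{thebibliography}

\end{document}
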